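# Knots, links and antivortices on demand in multicomponent Bose-Einstein condensates with static magnetic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a static, current-free magnetic field can prescribe the complete vortex set of a spin component in the ground state of a trapped Bose-Einstein condensate (BEC). The result holds for every spin $j\ge 1/2$, every smooth bounded trap and every nonnegative, rotationally invariant contact interaction. In 3D, any knot or link can be made the full zero set of the $m=j-1$ component of the unique Gross-Pitaevskii ground state, while the $m=j$ component has no zeros. A single multipole field, together with a bias, serves for all links, and an arbitrarily small static correction selects which one appears. In 2D, any finite set of vortices and antivortices can be placed exactly at chosen points, with no others. If the trap compensates the Zeeman potential, the component with the vortices holds a fraction of the atoms that is bounded below independently of the link.

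## I. Introduction

Quantized vortices have been produced in ultracold gases by rotation [1], by phase imprinting [2] and by synthetic gauge fields [3]. In a multicomponent condensate they also arise at the zeros of a transverse magnetic field [4,5]. Zamora-Zamora, Lozada-Hidalgo, Caballero-Benítez and Romero-Rochín [6] proposed to use this effect to create vortices "on demand". They supported the proposal with a local analysis and with numerical solutions of the Gross-Pitaevskii (GP) equation, and later studies described the accompanying spin textures [7,8].

These works leave three matters open. First, they do not prove that the ground state has the desired vortices and no others. Second, when both signs of charge were obtained in one spin component in Ref. [6], the field required currents inside the cloud. Similarly, in Ref. [8] the zeros of reversed index are supplied by fields that violate Maxwell's equations. Third, the vortex lines found in 3D are straight filaments that cross the cloud [6,7].

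Knotted lines have been sought by other means. They can be imprinted with light [9,10], but in a homogeneous scalar condensate they are found to untie [11]. Certain knots of non-Abelian vortices are protected against untying [12,13]. For ground states, the closest work we know is that of Duncan *et al.* [14], who found numerically a trefoil and linked rings for noninteracting atoms in synthetic gauge fields. On the mathematical side, Enciso and Peralta-Salas [15] proved that any link, slightly deformed, is a union of components of the common zero set of two harmonic functions. Their two functions are chosen independently, and additional components are not excluded. The components $B_x$ and $B_y$ of a static field are not independent, since they are derivatives of one harmonic potential.

In this article we settle the three matters for a strong bias field. The mechanism is the following. A strong field aligns the spin, so the vortices of the $m=j-1$ component lie near the points where $B_x=B_y=0$. However, a field whose direction varies also produces a Berry vector potential [16], which acts like a rotation and may nucleate unwanted vortices. We therefore begin with a field that has $B_x\equiv0$. It has no Berry potential, however strongly it is tilted, and its transverse part vanishes on whole surfaces. A weak correction then cuts the desired curves out of those surfaces.

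In Section II we state the result and show that the ground state follows the field. In Section III we construct the fields. The last section discusses their realization and the limits of the result.

## II. A multicomponent BEC in a strong, nearly planar magnetic field

Consider atoms of spin $j\geq1/2$ in a bounded, connected region $\Omega\subset\mathbb R^D$ with a smooth wall, where $D=2$ or $3$. We set $\hbar^2/2M$ and the magnetic moment equal to one. A ground state is a minimizer of

$$
E[\Psi]=\int_\Omega\Big(|\nabla\Psi|^2+V|\Psi|^2+\mathcal G(\Psi)-\Psi^\dagger\,\vec B\cdot\vec J\,\Psi\Big) \tag{1}
$$

among spinors $\Psi=(\psi_j,\dots,\psi_{-j})$ that vanish on the wall and satisfy $\int|\Psi|^2=1$. The potential $V$ is smooth on $\overline\Omega$.

The interaction $\mathcal G\ge0$ is any homogeneous quartic polynomial in $\Psi,\Psi^\dagger$ that is invariant under spin rotations and changes of phase. With $e_m$ the eigenvectors of $J_z$, we write $\mathcal G(fe_j)=g|f|^4/2$. The GP equations solved in Ref. [6] correspond to $\mathcal G=g|\Psi|^4/2$, but polar and ferromagnetic interactions are included as well. Minimizers exist and are smooth, by the direct method and elliptic regularity. Uniqueness always means uniqueness up to a constant phase.

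Let $\Phi(x,y,z)$ be a real harmonic polynomial, $V_0$ a given smooth potential, and $\Lambda$ the bias. We consider two arrangements,

$$
\begin{aligned}
&\text{(A)}\quad \vec B=\Lambda\hat e_z+\nabla\Phi, && V=V_0,\\
&\text{(B)}\quad \vec B=\Lambda(\hat e_z+\nabla\Phi), && V=V_0+j|\vec B|.
\end{aligned}\tag{2}
$$

In both, $\nabla\cdot\vec B=0$ and $\nabla\times\vec B=0$. For $D=2$ the field is evaluated on the plane $z=0$. In (A) the trap is left untouched. In (B) the tilt of the field stays finite as $\Lambda$ grows, and $V_0$ is the potential felt by an atom aligned with the field.

We call a zero of a complex function *regular* if the gradients of its real and imaginary parts are independent there. A regular zero is a vortex of charge $\pm1$.

**Theorem.** *Fix $\Omega$, $j$, $\mathcal G$ and $V_0$, and choose either arrangement.*

*(i) Let $D=3$. Given a smooth link $L$ and a ball inside $\Omega$, there is a $\Phi$ such that, for all large $\Lambda$, the ground state is unique and $\psi_j$ has no zeros in $\Omega$. The zeros of $\psi_{j-1}$ in $\Omega$ are regular, lie in the given ball, and form a link isotopic to $L$.*

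*(ii) Let $D=2$. Give distinct points $\vec a_1,\dots,\vec a_N\in\Omega$ and charges $Q_i=\pm1$. For every large $\Lambda$ there is a $\Phi$ such that the ground state is unique and $\psi_j$ has no zeros in $\Omega$. The zeros of $\psi_{j-1}$ in $\Omega$ are exactly the $\vec a_i$, and they are regular with charges $Q_i$.*

*(iii) In arrangement (B), the fraction of atoms in $\psi_{j-1}$ has a positive lower bound that depends neither on $\Lambda$ nor, in case (i), on $L$. For $2\le s\le 2j$, the zeros of $\psi_{j-s}$ approach those of $\psi_{j-1}$ as $\Lambda\to\infty$. Their total charge near each line or point is $s$ times that of $\psi_{j-1}$.*

We first pass to the local spin frame, as in Ref. [16]. Let $\vec n=\vec B/|\vec B|$ and suppose $n_z\ge0$. Let $U(\vec r)$ be the spin rotation about $\hat e_z\times\vec n$ that takes $\hat e_z$ to $\vec n$. It depends smoothly on $\vec n$, and

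$$
Ue_j=\Big(\frac{1+n_z}{2}\Big)^{j}\sum_{s=0}^{2j}\binom{2j}{s}^{1/2}t^s\,e_{j-s},\qquad t=\frac{B_x+iB_y}{|\vec B|+B_z}. \tag{3}
$$

With $\Psi=U\Xi$, $\vec{\mathcal A}=iU^\dagger\nabla U$ and $W=V-j|\vec B|$, the energy becomes

$$
E=\int_\Omega\Big(|(\nabla-i\vec{\mathcal A})\Xi|^2+W|\Xi|^2+\mathcal G(\Xi)+|\vec B|\,\Xi^\dagger(j-J_z)\Xi\Big). \tag{4}
$$

The Berry potential of the aligned state is

$$
\vec A=e_j^\dagger\vec{\mathcal A}\,e_j=-j\,\frac{n_x\nabla n_y-n_y\nabla n_x}{1+n_z}, \tag{5}
$$

which vanishes if $B_x\equiv0$. We write $\Xi=\sum_s\xi_se_{j-s}=fe_j+\Xi_\perp$, with $f=\xi_0$, and denote by $d(\vec r)$ the distance to the wall.

The adiabatic approximation drops $\Xi_\perp$. To count zeros we need to control it pointwise, up to the wall.

**Proposition.** *Given $\Omega$, $j$, $\mathcal G$ and $C_0\geq 1$, there are positive constants $a_0,\Lambda_0,c,C$ with the following property. Suppose that $\Lambda\ge\Lambda_0$, that $n_z\ge0$, and that, after adding a constant to $V$,*

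$$
\frac{\Lambda}{C_0}\le|\vec B|\le C_0\Lambda,\qquad |W|\le C_0,\qquad \nu\equiv\|\nabla\vec n\|_{C^1}\le C_0,\qquad |\vec A|\le a_0 . \tag{6}
$$

*Then the ground state is unique, and*

$$
|f|\ge c\,d,\qquad \|f\|_{C^1(\overline\Omega)}\le C,\qquad \|\Xi_\perp\|_{C^1(\overline\Omega)}\le C\nu\Lambda^{-1/4}. \tag{7}
$$

*Proof.* We use standard elliptic estimates [17]. Note that $\|\vec{\mathcal A}\|_{C^1}\le C\nu$.

*Uniform bounds.* A fixed trial state proportional to $e_j$ in (4) gives $E\le C$. All terms of (4) other than $W$ are nonnegative, so $\int\mathcal G$ and the chemical potential $\mu=E+\int\mathcal G$ are bounded. The GP equation gives, for $\rho=|\Psi|^2$,

$$
\tfrac12\nabla^2\rho\ge(W-\mu)\rho+2\mathcal G\ge-C\rho .
$$

Since $\rho$ vanishes on the wall and has unit integral, the mean value inequality for subsolutions yields $\rho\le C$.

*The misaligned components.* The GP equations in the local frame are

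$$
(-\nabla^2+s|\vec B|)\,\xi_s=r_s,\qquad s=0,\dots,2j, \tag{8}
$$

where the $r_s$ are the components of

$$
-2i\vec{\mathcal A}\cdot\nabla\Xi-i(\nabla\cdot\vec{\mathcal A})\Xi-\vec{\mathcal A}^2\Xi+(\mu-W)\Xi-\partial\mathcal G/\partial\Xi^\dagger .
$$

Invariance under rotations about $z$ and changes of phase makes $\partial\mathcal G/\partial\Xi^\dagger$ parallel to $e_j$ when $\Xi_\perp=0$. Since $\Xi$ is bounded, it follows that

$$
|r_0|\le C(|\nabla\Xi|+|\Xi|),\qquad |r_s|\le C\nu(|\nabla\Xi|+|\Xi|)+C|\Xi_\perp|\quad(s\ge1). \tag{9}
$$

Take $q=2D$. For $s\ge1$, multiplying (8) by $|\xi_s|^{q-2}\xi_s^*$ and integrating gives $\Lambda\|\xi_s\|_q\le C\|r_s\|_q$. Hence $\|\nabla^2\xi_s\|_q\le C\|r_s\|_q$ for all $s\geq0$. The $L^q$ estimate for the Dirichlet Laplacian then gives $\|\Xi\|_{W^{2,q}}\le C\|\Xi\|_{W^{1,q}}$, and interpolation gives $\|\Xi\|_{W^{2,q}}\le C$. In particular, $\Xi$ ranges over a precompact subset of $C^1(\overline\Omega)$.

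Returning to (9), we obtain

$$
\|\Xi_\perp\|_{W^{2,q}}+\Lambda\|\Xi_\perp\|_q\le C\nu+C\|\Xi_\perp\|_q .
$$

For large $\Lambda$ the last term is absorbed on the left. The Gagliardo-Nirenberg inequality $\|\cdot\|_{C^1}\le C\|\cdot\|_{W^{2,q}}^{3/4}\|\cdot\|_q^{1/4}$ proves the last bound in (7).

*The aligned component.* If the lower bound on $f$ or the uniqueness failed for every choice of constants, there would be a sequence of counterexamples with $\Lambda\to\infty$ and $\sup|\vec A|\to0$. Along a subsequence, $\vec{\mathcal A}\to\vec{\mathcal A}_\infty$ uniformly, $W\to W_\infty$ weakly-$*$ in $L^\infty$, and $\Xi\to f_\infty e_j$ in $C^1(\overline\Omega)$. Define

$$
E_\infty[\chi]=\int\Big(|\nabla\chi|^2+\widetilde W|\chi|^2+\frac g2|\chi|^4\Big),\qquad \widetilde W=W_\infty+e_j^\dagger\vec{\mathcal A}_\infty^{\,2}e_j .
$$

For each fixed $\chi$, the energy (4) of $\chi e_j$ tends to $E_\infty[\chi]$. Dropping the last term of (4) shows that the lower limit of the ground state energies is at least $E_\infty[f_\infty]$. Thus $f_\infty$ minimizes $E_\infty$, the energies converge, and $\mu$ tends to the scalar chemical potential $\mu_\infty$.

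The scalar functional is convex in the density, and its minimizer is a unique positive function $\varphi$, up to a phase [18]. Moreover, the operator

$$
h=-\nabla^2+\widetilde W+g\varphi^2-\mu_\infty
$$

is nonnegative, has discrete spectrum, and has its kernel spanned by $\varphi$. Hopf's lemma gives $\varphi\ge c'd$ for some $c'>0$. We fix the phase by $\int\varphi f>0$. Then $f\to\varphi$ in $C^1(\overline\Omega)$, and both functions vanish on the wall. Therefore $|f|\ge c'd/2$ eventually, so the lower bound does not fail.

*Uniqueness.* Suppose that along the sequence there is a second ground state $\Xi'\ne\Xi$, with its phase fixed in the same way. It also tends to $\varphi e_j$. Put $\Theta=(\Xi'-\Xi)/\|\Xi'-\Xi\|_2$. The functional $E-\mu\|\cdot\|_2^2$ is stationary at $\Xi$ and has the same value at $\Xi'$. Taylor expansion gives

$$
\int\Big(|(\nabla-i\vec{\mathcal A})\Theta|^2+(W-\mu)|\Theta|^2+\tfrac12\mathcal G''(\Xi)[\Theta,\Theta]+|\vec B|\,\Theta^\dagger(j-J_z)\Theta\Big)=o(1). \tag{10}
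$$

So $\Theta$ is bounded in $H^1$ and $\|\Theta_\perp\|_2^2=O(1/\Lambda)$. A subsequence converges, weakly in $H^1$ and strongly in $L^2$, to $\chi e_j$ with $\|\chi\|_2=1$. The two normalizations give $\mathrm{Re}\int\varphi\chi=0$, and the choice of phases gives $\mathrm{Im}\int\varphi\chi=0$. Taking the lower limit in (10), we find

$$
\langle\chi,h\chi\rangle+2g\int\varphi^2(\mathrm{Re}\,\chi)^2\le0 .
$$

This is impossible for a nonzero $\chi$ orthogonal to $\varphi$. ∎

Let us now return to the laboratory frame. Since $\Xi_\perp$ vanishes on the wall, (7) gives $\Xi_\perp/f=O(\nu\Lambda^{-1/4})$. By (3), for large $\Lambda$ the component $\psi_j$ has no zeros in $\Omega$, and

$$
\frac{\psi_{j-s}}{\psi_j}=\binom{2j}{s}^{1/2}t^s+O(\nu\Lambda^{-1/4}). \tag{11}
$$

The error bound holds uniformly on all of $\Omega$, and in $C^1$ on compact subsets.

We apply this to the two arrangements, writing

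$$
b=\partial_x\Phi+i\,\partial_y\Phi .
$$

In (A) we have $\nu=O(1/\Lambda)$ and $\vec A=O(1/\Lambda^2)$, and $W+j\Lambda$ is bounded. Thus (6) holds for any $\Phi$, and $\Lambda\psi_{j-1}/\psi_j\to\sqrt{j/2}\;b$.

In (B), $\vec n$ does not depend on $\Lambda$. We shall use polynomials that depend on a small parameter $\delta$, with $B_x\equiv0$ and $B_z>0$ on $\overline\Omega$ at $\delta=0$. Then $C_0$ can be chosen independently of $\delta$, while $\vec A=O(\delta)$ by (5). We fix $\delta$ so small that (6) holds, and afterwards let $\Lambda\to\infty$.

Let $w_\Lambda$ denote $\Lambda\psi_{j-1}/\psi_j$ in (A) and $\psi_{j-1}/\psi_j$ in (B). In both cases

$$
w_\Lambda\to w=(\text{smooth positive function})\times b, \tag{12}
$$

uniformly on $\Omega$ and in $C^1$ on compact subsets.

Suppose that the zeros of $b$ in $\overline\Omega$ are regular and avoid the wall. Uniform convergence excludes zeros of $\psi_{j-1}$ outside a thin neighborhood of them. Inside that neighborhood, Thom's isotopy theorem applies: a compact regular zero set is changed only by a small isotopy under a small $C^1$ perturbation [19]. Hence, for large $\Lambda$, *the complete vortex set of $\psi_{j-1}$ is a small deformation of the zero set of $b$, with the same charges.* It remains to construct $\Phi$.

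## III. A gallery of vortex sets

### A. Vortices and antivortices at given points

If a vacuum field does not depend on $z$, then $B_x-iB_y$ is holomorphic and all its zeros have the same sign. A 2D cloud, however, samples only one plane. Any real polynomial $\Phi_0(x,y)$ has the harmonic extension

$$
\Phi=\sum_{k\ge0}\frac{(-1)^kz^{2k}}{(2k)!}\,(\partial_x^2+\partial_y^2)^k\Phi_0 . \tag{13}
$$

This is even in $z$, so $B_z=\Lambda$ on the cloud.

Write $\vec a_i=(x_i,y_i)$, with the axes rotated about $z$ so that the $y_i$ are distinct. Let $P(y)=\prod_i(y-y_i)$, and let $X$ and $S$ be the Lagrange interpolation polynomials with $X(y_i)=x_i$ and $S(y_i)=Q_iP'(y_i)$. We take

$$
\Phi_0=\int_0^yP(y')\,dy'+\frac\delta2\,S(y)\,[x-X(y)]^2,\qquad \delta>0, \tag{14}
$$

so that

$$
\partial_x\Phi_0=\delta S\,(x-X),\qquad \partial_y\Phi_0=P+\delta(x-X)\big[\tfrac12S'(x-X)-SX'\big].
$$

At $\delta=0$ the field has $B_x\equiv0$, as required. For small $\delta$, the second derivative $\partial_y\Phi_0$ displayed above can vanish in $\overline\Omega$ only for $y$ near some $y_i$, where $S\ne0$. The condition $\partial_x\Phi_0=0$ then forces $x=X(y)$, and hence $P(y)=0$. So the zeros of $b$ are exactly the $\vec a_i$. The Hessian determinant of $\Phi_0$ at $\vec a_i$ is $\delta Q_iP'(y_i)^2$, so each zero is regular and has charge $Q_i$.

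At finite $\Lambda$ the vortices may be slightly displaced from these zeros. To remove the displacement, we build (14) from points $c=(\vec c_1,\dots,\vec c_N)$ in a small closed ball about $a=(\vec a_1,\dots,\vec a_N)$. The coefficients depend smoothly on $c$, and all the estimates above are uniform on this ball. Denote the functions in (12) by $w_\Lambda^c$ and $w^c$, and define maps into $\mathbb R^{2N}$ by

$$
T_\Lambda(c)=\big(w^c_\Lambda(\vec a_i)\big)_{i=1}^N,\qquad T(c)=\big(w^c(\vec a_i)\big)_{i=1}^N .
$$

The map $T_\Lambda$ is continuous, because the ground states are unique and precompact in $C^1$. It converges uniformly to $T$.

We have $T(a)=0$. Differentiating the identities $w^c(\vec c_i)=0$ shows that the Jacobian of $T$ at $a$ is block diagonal, with invertible blocks $-\nabla w^a(\vec a_i)$. On a sufficiently small ball, $T$ therefore has Brouwer degree $\pm1$, and so does $T_\Lambda$ for large $\Lambda$. Thus $T_\Lambda(c)=0$ for some $c$. For this field, $\psi_{j-1}$ has exactly $N$ zeros, one of charge $Q_i$ near each $\vec c_i$, and it vanishes at every $\vec a_i$. This proves (ii).

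The alternating lattice of Ref. [6] can likewise be obtained without currents in the cloud. In arrangement (A), take the harmonic function

$$
\Phi=\cos(kx)\cos(ky)\cosh(\sqrt2\,kz);
$$

Section II does not use that $\Phi$ is a polynomial. On the plane, $b$ has zeros of charge $+1$ where $kx/\pi$ and $ky/\pi$ are both integers, and of charge $-1$ where both are half integers. If no such site lies on the wall, then for large $\Lambda$ the component $\psi_{j-1}$ has one vortex near each site in $\Omega$, and no others.

### B. Knots and links

Place the origin at the center of the given ball, and fix any $\kappa>0$ with $\kappa z^2<2$ on $\overline\Omega$. We take

$$
\Phi=\kappa\Big(\frac{y^2z}{2}-\frac{z^3}{6}-\delta\,\Phi_1\Big),\qquad\delta>0, \tag{15}
$$

where the harmonic polynomial $\Phi_1$ is to be chosen. The first two terms give the $l=2$ multipole field of Ref. [6], with its axis turned perpendicular to the bias. At $\delta=0$ we have $B_x\equiv0$ and $B_z>0$, as required. With $u=\partial_x\Phi_1$ and $v=\partial_y\Phi_1$, the zeros of $b$ are the solutions of

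$$
u=0,\qquad yz=\delta v . \tag{16}
$$

For small $\delta$, they are confined near the planes $y=0$ and $z=0$. We therefore need to control $u$ only on these planes, whatever it does elsewhere. The idea of drawing a link on half-planes that share an axis is familiar from the three-page presentations of Dynnikov [20].

*A diagram with its crossings on the $x$ axis.* Every oriented link has a *special diagram*, that is, one whose Seifert circles bound disjoint discs in the plane [21,22]. So $L$ is the boundary of a surface made of disjoint planar discs joined by half-twisted bands. Each band joins a clockwise disc to a counterclockwise one.

Untwist the bands to get a flat region $\Sigma$ in the plane $z=0$. By an isotopy of the plane, move the clockwise discs into $y>0$ and the others into $y<0$. Make the bands thin, and let them cross the $x$ axis perpendicularly, in disjoint intervals $I_1,\dots,I_n$.

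Each band crosses the axis an odd number of times. We can therefore assign a right-handed or left-handed half twist to each crossing so that, along every band, they add up to its original half twist. In this way, *$L$ is obtained from $\partial\Sigma$ by inserting a half twist of specified handedness at each $I_k$.* For example, two discs joined by three straight bands with equal twists give the trefoil, and two such bands give the Hopf link.

*A smooth model for $u$.* Shrink $\Sigma$ into the given ball. Choose a smooth function $p(x,y)$ that is negative inside $\Sigma$, positive outside, and has nonzero gradient on $\partial\Sigma$. We take it independent of $y$ near the $x$ axis and constant outside a small disc.

Choose also a smooth function $\sigma(x)$ that equals $+1$ at one end of each $I_k$ and $-1$ at the other. Which end is which will be fixed by the handedness. Put

$$
u_*=p(x,y)+z^2+\tau\,y\,\sigma'(x). \tag{17}
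$$

Let $K$ be the part of $\{yz=0\}$ in a closed ball, centered at the origin, whose interior contains $\overline\Omega$. For small fixed $\tau>0$, the zeros of $u_*$ on $K$ are as follows:

- In the plane $z=0$, they form a small deformation of $\partial\Sigma$.
- In the plane $y=0$, they form one oval $z^2=-p(x,0)$ around each $I_k$.

The gradient within each plane is nonzero on these curves. The two families meet at the ends of the intervals, which we call *vertices*, and $\partial_xu_*\ne0$ there. By taking $p$ small, we keep all the curves in the given ball.

*Harmonic approximation.* For every $\eta>0$ there is a harmonic polynomial $u$ with

$$
|u-u_*|+|\nabla u-\nabla u_*|\le\eta\quad\text{on }K. \tag{18}
$$

This is an instance of approximation on sets of zero volume [23], and the proof is short. Let $0\le\chi\le1$ be a smooth cutoff that equals one near $K$, and set

$$
u_1(\vec r)=-\int\frac{(\chi\nabla^2u_*)(\vec r\,')}{4\pi|\vec r-\vec r\,'|}\,d^3r' .
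$$

Then $u_*-u_1$ is harmonic near $K$. The kernel and its gradient are locally integrable, so $\|u_1\|_{C^1}\to0$ as the support of $\chi$ shrinks to $K$.

Now recall the Runge-Walsh theorem [24]: a function harmonic near a compact set with connected complement is, on that set, a uniform limit of harmonic polynomials. Since $K$ is star-shaped, its thin closed neighborhoods have connected complement. We apply the theorem to $u_*-u_1$ on one of them. Interior gradient estimates then give (18).

Next, define

$$
\Phi_1=\int_0^xu(x',y,z)\,dx'+H(y,z),
$$

where $H$ is a polynomial with $(\partial_y^2+\partial_z^2)H=-\partial_xu(0,y,z)$. Then $\Phi_1$ is harmonic and $\partial_x\Phi_1=u$. By adding a multiple of $y$ to $H$, we arrange that $v(0,0,0)=\tau\sigma(0)$. The curl-free condition $\partial_xv=\partial_yu$, together with (17) and (18), now gives

$$
v(x,0,0)=\tau\sigma(x)+O(\eta) \tag{19}
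$$

on the part of the axis in $K$.

We fix $\eta$ sufficiently small, and in particular much smaller than $\tau$. The graph $\Gamma=K\cap\{u=0\}$ is then a small deformation of the curves described above, with the same transversality properties. By (19), $v$ has the sign of $\sigma$ at each of its vertices. The polynomial $\Phi_1$ is now fixed.

*The zeros for small $\delta$.* By compactness, all solutions of (16) in $\overline\Omega$ approach $\Gamma$ as $\delta\to0$. Away from the vertices, $\nabla u$ and $\nabla(yz)$ are independent along $\Gamma$. The implicit function theorem gives exactly one regular curve of solutions near each edge.

Near a vertex we have $\partial_xu\ne0$ and $v\ne0$. So $\tilde y=y/|v|$ and $z$ are coordinates on the surface $u=0$, and (16) becomes

$$
\tilde y\,z=\delta\,\mathrm{sgn}\,v . \tag{20}
$$

The solutions are the two regular branches of a hyperbola. If $v>0$, they join the edge in $y>0$ to the upper half of the oval, and the edge in $y<0$ to the lower half. If $v<0$, the connections are exchanged.

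Consider an interval with $v>0$ at its right end and $v<0$ at its left end. The strand that arrives from $y>0$ at the right end runs along the upper half of the oval, and leaves into $y<0$ at the left end. The strand that arrives from $y>0$ at the left end runs along the lower half, and leaves into $y<0$ at the right end. The two edges of the band have been exchanged, one passing over the other. This is a half twist. Reversing the two signs gives the half twist of opposite handedness.

We choose the signs of $\sigma$ to reproduce the twists specified at the $I_k$. For all small $\delta>0$, the full zero set of $b$ in $\overline\Omega$ is then regular, lies in the given ball, and is isotopic to $L$. Together with (12), this proves (i).

### C. Populations and the remaining components

Consider arrangement (B). By (3), (7) and (11), for large $\Lambda$,

$$
\int|\psi_{j-1}|^2\ge c_1\int d^2\,|t|^2>0,
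$$

where $c_1>0$ depends only on $\Omega$, $j$, $\mathcal G$ and $C_0$.

For the fields (15) we may take $\delta\Phi_1$ as small as we like in $C^3(\overline\Omega)$. Then $C_0$ is the same for all links, and $t$ is close to its value at $\delta=0$, which vanishes only where $yz=0$. The lower bound on the population is therefore independent of $L$.

Finally, (11) shows that $\psi_{j-s}/\psi_j$ converges uniformly to a positive constant times $t^s$. Outside any fixed tubular neighborhood of the zeros of $b$, the component $\psi_{j-s}$ has no zeros for large $\Lambda$. Around each tube or disc it winds $s$ times as much as $b$. This proves (iii). It also shows that the selection rule of Ref. [6], by which the charges of adjacent components differ by equal steps, holds here for the total charges without any rotational symmetry.

## IV. Final Remarks

We have shown that the static Maxwell equations place no restriction on the link type of a ground-state vortex set, nor on the positions and signs of unit vortices in a plane. For $j=1/2$, the theorem accounts for every zero of both components. Since the state is stationary, its vortex lines neither move nor reconnect.

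The fields that produce the links can be made with finitely many coils. A harmonic polynomial is the interior potential of a smooth dipole layer on a sphere enclosing the cloud, as one sees by expanding in spherical harmonics. Riemann sums replace this layer by finitely many small current loops, with an arbitrarily small error in $C^3(\overline\Omega)$. The conditions (6) and the regular zero set of $b$ persist under such errors, so part (i) still holds.

The interaction in (1) includes that of $^{87}$Rb in its $F=1$ states, the system suggested in Ref. [6]. There, with the spin axis chosen so that $m=1$ is the aligned state, the link would appear in the $m=0$ component. As in that work, we have left out the quadratic Zeeman effect.

The result has limits that matter for an experiment. We have not estimated how small $\delta$ or how large $\Lambda$ must be for a given link, and the regime of weak or zero bias is not covered. In arrangement (A), the population of the $m=j-1$ component is only of order $\Lambda^{-2}$. In both arrangements the cores are strongly anisotropic for small $\delta$, since they lie in sheets where that component has low density. Lastly, in 3D we prescribe the type of the link and the region that contains it. Whether a static field can also prescribe its shape, with no additional lines, remains open.

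## References

[1] A. L. Fetter, Rev. Mod. Phys. **81**, 647 (2009).

[2] A. E. Leanhardt *et al.*, Phys. Rev. Lett. **89**, 190403 (2002).

[3] Y.-J. Lin *et al.*, Nature **462**, 628 (2009).

[4] E. N. Bulgakov and A. F. Sadreev, Phys. Rev. Lett. **90**, 200401 (2003).

[5] V. Pietilä, M. Möttönen and S. M. M. Virtanen, arXiv:0706.1870.

[6] R. Zamora-Zamora, M. Lozada-Hidalgo, S. F. Caballero-Benítez and V. Romero-Rochín, *Vortices on demand in multicomponent Bose-Einstein condensates*, arXiv:1207.1466.

[7] R. Zamora-Zamora and V. Romero-Rochín, arXiv:1703.03795.

[8] S. Sánchez-Reséndiz, E. Neri, S. González-Hernández and V. Romero-Rochín, arXiv:2407.20977.

[9] J. Ruostekoski and Z. Dutton, Phys. Rev. A **72**, 063626 (2005).

[10] F. Maucher, S. A. Gardiner and I. G. Hughes, New J. Phys. **18**, 063016 (2016).

[11] D. Kleckner, L. H. Kauffman and W. T. M. Irvine, Nat. Phys. **12**, 650 (2016).

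[12] T. Annala, R. Zamora-Zamora and M. Möttönen, arXiv:2204.03612.

[13] M. Kobayashi, Y. Nozaki, Y. Koda and M. Nitta, arXiv:2410.07470.

[14] C. W. Duncan, C. Ross, N. Westerberg, M. Valiente, B. J. Schroers and P. Öhberg, arXiv:1808.03655.

[15] A. Enciso and D. Peralta-Salas, Adv. Math. **249**, 204 (2013); arXiv:1007.5181.

[16] T.-L. Ho and V. B. Shenoy, Phys. Rev. Lett. **77**, 2595 (1996).

[17] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 2001).

[18] E. H. Lieb, R. Seiringer and J. Yngvason, Phys. Rev. A **61**, 043602 (2000).

[19] R. Abraham and J. Robbin, *Transversal Mappings and Flows* (Benjamin, 1967), Theorem 20.2.

[20] I. A. Dynnikov, Funct. Anal. Appl. **33**, 260 (1999).

[21] G. Burde and H. Zieschang, *Knots* (de Gruyter, 2003), Chap. 13.

[22] M. Hirasawa, *The flat genus of links*, Kobe J. Math. **12**, 155 (1995); see also M. Aaltonen, arXiv:1411.1536.

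[23] B. M. Weinstock, Proc. Amer. Math. Soc. **41**, 513 (1973).

[24] J. L. Walsh, Bull. Amer. Math. Soc. **35**, 499 (1929); S. J. Gardiner, *Harmonic Approximation* (Cambridge University Press, 1995).
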